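# Learning the canonical stratification of a singular space from a finite sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover the canonical homology stratification of every compact subanalytic set from the noisy pairwise distances of a finite sample. There is no restriction on the number of strata, their depth, or the type of singularity. The algorithm finds the strata, their dimensions and their incidences, and it determines the stratified homotopy type. For fixed intrinsic dimension it runs in polynomial time and converges at a polynomial rate. The rate is minimax optimal for Lipschitz polyhedra. A slower algorithm recovers the homeomorphism type. In contrast, no estimator is consistent on all Whitney stratified sets, even on unions of two smooth arcs in the plane.

## 1. Introduction

Bendich, Wang and Mukherjee [BWM] asked how to cluster a sample of a stratified space into its strata. They infer an equivalence relation at a fixed radius, assuming that a feature size attached to each pair of points is at least three times the sampling error. They do not show that dense samples satisfy this assumption, or that the equivalence classes approach the strata. They also ask for a method based on Rips complexes.

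The strongest related results that I know of are these.

* Mileyko [Mi], following [BCE, SW], recovers local homology with Rips complexes at points away from the lower strata. The scales depend on the unknown set, and the lower strata are not located.
* Mäder and Waas [MW] approximate the stratification and a persistent stratified homotopy type. They require **two strata**, with the singular stratum detectable from tangent cones.
* Aamari and Berenfeld [AB] obtain minimax rates for unions of immersed closed manifolds. They separate the layers by dimension, but do not recover their intersections or topology.
* Graphs are reconstructed in [ACC].
* Nanda [Na] computes the canonical stratification at any depth when the space is **given as a cell complex**. See also [AS, BW].

We treat arbitrary depth and arbitrary subanalytic singularities, starting from an unlabelled sample.

### 1.1 Setting

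Homology has coefficients in a fixed field $\mathbb F$. The integer $d\ge1$ is an upper bound on dimension.

**The target.** Let $X$ be compact and triangulable, and put $X_d=X$. Given $X_d\supset\dots\supset X_k$, call $x\in X_k$ *regular* if:

1. $H_*(X_k,X_k\setminus x)$ is $\mathbb F$ in degree $k$ and zero otherwise;
2. for every $j\ge k$, the local homology sheaf of $X_j$, restricted to $X_k$, is constant near $x$.

Let $X_{k-1}$ be the set of non-regular points of $X_k$. The *strata* of dimension $k$ are the components of $X_k\setminus X_{k-1}$.

This is the canonical homology stratification, whose construction goes back to Goresky and MacPherson [GM]; see [RS, Na]. The filtration is defined by local topological conditions. Hence each connected stratum of any locally trivial stratification lies in one canonical stratum.

**The spaces.** Realize a finite simplicial complex $K$ as the set $|K|$ of probability vectors on its vertices that are supported on a simplex. Give it the metric $\rho(x,y)=\frac12\|x-y\|_1$.

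A *modulus* is a nondecreasing function $\omega$ with $\omega(t)\ge t$ and $\omega(t)\to0$ as $t\to0$. A compact metric space $(X,d_X)$ is an *$\omega$-polyhedron* if there is a homeomorphism $h:|K|\to X$ such that $h$ and $h^{-1}$ both have modulus of continuity $\omega$. Every triangulable compact metric space is one for some $\omega$.

We call $X$ a *Hölder polyhedron* if we can take $\omega(t)=L\max(t,t^\alpha)$ with $L\ge1$ and $0<\alpha\le1$. If $\alpha=1$, we call it a *Lipschitz polyhedron*.

**Every compact subanalytic set, and in particular every compact semialgebraic set, is a Hölder polyhedron.** Indeed, it has a subanalytic triangulation $h$ [Ha]. The functions $|h(x)-h(y)|$ and $\rho(x,y)$ are continuous and subanalytic on a compact set, and have the same zeros. The Łojasiewicz inequality [BM, Theorem 6.4] bounds each by a constant times a positive power of the other.

**The data.** An *$\varepsilon$-sample* is a set $U$ of $n$ elements with a symmetric function $D\ge0$ on $U\times U$ that vanishes on the diagonal. We require that there be unobserved points $\bar u\in X$, forming an $\varepsilon$-dense set, with
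$$|D(u,v)-d_X(\bar u,\bar v)|\le\varepsilon .$$
A Euclidean point cloud within Hausdorff distance $\varepsilon/2$ of $X$ is an example, in any ambient dimension.

**The scales.** Put $C=10(d+2)$ and $M=24d+9$. A *ladder* is a sequence $0<t_0<\dots<t_M\le1$. It is *admissible* for $(\omega,\varepsilon)$ if
$$t_0\ge\varepsilon,\qquad t_{i+1}\ge C^2\omega(2Ct_i).$$
For every $\omega$, admissible ladders exist for small $\varepsilon$, and they can be chosen with $t_M\to0$ as $\varepsilon\to0$.

**Stratified maps.** In a space filtered by closed sets $Z_0\subset\dots\subset Z_d$, the *level* of a point is the least $k$ such that it lies in $Z_k$. Maps and homotopies are *stratified* if they preserve levels. A simplicial complex whose vertices have levels is filtered by giving each point the largest level in its support.

### 1.2 Results

**Theorem 1.** There is an algorithm that takes $d$, $D$ and a ladder, and uses $n^{O(d)}$ comparisons and field operations. It returns filtered flag complexes $\mathcal R_1\subset\mathcal R_3$ with vertices in $U$, and a partition of the vertices of $\mathcal R_1$ into clusters, each labelled with a dimension.

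Suppose that $X$ is an $\omega$-polyhedron of dimension at most $d$, that $U$ is an $\varepsilon$-sample, and that the ladder is admissible. Then the following hold.

**(a)** There is a dimension-preserving bijection $S\mapsto\hat S$ from strata to clusters. The Hausdorff distance between $S$ and $\{\bar u:u\in\hat S\}$ is at most $t_M$. If $\dim S<\dim T$, then $S$ meets $\overline T$ if and only if an edge of $\mathcal R_1$ joins $\hat S$ to $\hat T$.

**(b)** If $\bar u$ lies in a $k$-dimensional stratum $S$ and $d_X(\bar u,X_{k-1})\ge t_M$, then $u\in\hat S$.

**(c)** Up to stratified homotopy, the inclusion $\mathcal R_1\subset\mathcal R_3$ factors as
$$\mathcal R_1\xrightarrow{\ P\ }X\xrightarrow{\ Q\ }\mathcal R_3,$$
where $P$ has a right inverse and $Q$ has a left inverse.

By (c), for every functor $\Phi$ from the stratified homotopy category to sets or groups,
$$\Phi(X)\cong\operatorname{im}\big(\Phi(\mathcal R_1)\to\Phi(\mathcal R_3)\big).$$
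This covers the homology of the skeleta, of the strata and of the homotopy links, as well as the singular intersection homology of the filtration.

The factorization in (c) also determines $X$ up to stratified homotopy equivalence. This gives a stratified analogue of Petersen's homotopy stability theorem [Pe].

**Corollary 2.** Suppose an admissible ladder for $(\omega,\varepsilon)$ exists. Then two $\omega$-polyhedra of dimension at most $d$, at Gromov–Hausdorff distance less than $\varepsilon/2$, are stratified homotopy equivalent.

Call a probability measure $\mu$ on $X$ *$(c,b)$-standard* if $\mu(B(x,r))\ge cr^b$ for all $x\in X$ and $r\le1$.

**Theorem 3 (rates).** Let $X$ be a Hölder polyhedron of dimension at most $d$, with constants $L,\alpha$.

1. If $\eta=(2C^3L)^M\varepsilon^{\alpha^M}\le1$, then Theorem 1 applies with $t_M\le\eta$.
2. One algorithm, given only $d$ and $D$ and using $n^{O(d)}$ operations, has the following property. For every such $X$ and every $\kappa>0$ there are $\gamma>0$ and $n_0$ such that, on every $n^{-\kappa}$-sample of size $n\ge n_0$, it returns clusters and incidences as in (a) with error $n^{-\gamma}$, and complexes as in (c).
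3. An i.i.d. sample from a $(c,b)$-standard measure is an $O((\log n/n)^{1/b})$-sample with probability $1-O(n^{-2})$. For Lipschitz polyhedra and $b=d\ge2$, the resulting error $O((\log n/n)^{1/d})$ in part 1 is minimax optimal, once $L$ and $1/c$ exceed constants depending on $d$.

The mixture of volume measures used in [BWM] is standard on every compact subanalytic set (Section 5). So a single algorithm with no tuning parameters learns all these sets from random samples.

**Theorem 4 (homeomorphism type).** There is an algorithm that takes rational $D$ and $\varepsilon>0$ and returns a finite complex $\hat K$ and a map $\psi:U\to|\hat K|$, with the following property. Fix a Hölder polyhedron $X$ and $\eta>0$. For all small enough $\varepsilon$ and every $\varepsilon$-sample, there is a homeomorphism $H:|\hat K|\to X$ with $d_X(H\psi(u),\bar u)\le\eta$ for all $u$.

**Theorem 5 (Whitney regularity is not enough).** Consider Whitney stratified unions of two $C^\infty$ arcs in the plane, with noiseless i.i.d. samples from $(\frac14,1)$-standard measures. No estimator of the number of strata converges in probability to the truth on every member of this class. The same holds for the first Betti number, and for $X_0$ in Hausdorff distance.

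Thus some prior restriction on the space is necessary, and by Theorem 1 any known modulus suffices.

I do not claim that the constants, or the exponent $\alpha^M$ when $\alpha<1$, are optimal. Theorem 4 comes with no rate and no bound on running time.

### 1.3 Method

We compare local homology at nearby points through a transfer map, as in [BWM], but we use balls of very different radii. We read homology from images of maps between Rips complexes, as in [CO, Mi].

We make no attempt to get a correct answer at every point. We show only that points far from the next skeleton pass a test, and that every point of that skeleton has a failing point nearby. The failing points then form a sample of the next skeleton, and the procedure repeats. A Rips complex with a different scale on each skeleton assembles the strata.

## 2. Preliminaries

In Sections 2–4 we assume the hypotheses of Theorem 1 and identify $X$ with $|K|$. Write $\sigma(x)$ for the support of $x$, and $\operatorname{st}\sigma=\{x:\sigma(x)\supset\sigma\}$ for the open star.

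We use two elementary facts throughout. The function $\rho$ is jointly convex. If two probability vectors both dominate a nonnegative vector of mass $1-c$, their distance is at most $c$.

### 2.1 The filtration in simplicial terms

Suppose that $X_d,\dots,X_k$ are subcomplexes and $\dim X_k\le k$. Put
$$\mathcal H_j(\sigma)=H_*(X_j,X_j\setminus\operatorname{st}\sigma).$$
The local homology sheaf of $X_j$ is constant on each open simplex $\sigma$, with stalk $\mathcal H_j(\sigma)$. Its restriction maps are the natural maps $\mathcal H_j(\sigma)\to\mathcal H_j(\tau)$ for $\sigma\subset\tau$. So the points of an open simplex $\sigma$ of $X_k$ are regular exactly when:

* **(i)** $\mathcal H_k(\sigma)$ is $\mathbb F$ in degree $k$ and zero otherwise;
* **(ii)** $\mathcal H_j(\sigma)\to\mathcal H_j(\tau)$ is an isomorphism for all $j\ge k$ and all simplices $\tau\supset\sigma$ of $X_k$.

Every $k$-simplex of $X_k$ is regular, and so is every coface in $X_k$ of a regular simplex. Hence $X_{k-1}$ is a subcomplex of dimension at most $k-1$. In particular $X_{-1}=\emptyset$.

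Now replace $K$ by its barycentric subdivision, so that every $X_k$ is a full subcomplex. The old metric $\rho_0$ and the new metric $\rho$ satisfy
$$\rho_0\le\rho\le(2d+2)\rho_0.$$
The first inequality is the triangle inequality. For the second, note that the new coordinate of $x$ at the barycentre of $\sigma$ is $|\sigma|$ times the length of $\{s\ge0:\{\nu:x_\nu>s\}=\sigma\}$. The superlevel sets of $x$ and $y$ differ only for a set of $s$ of length at most $2\rho_0(x,y)$. So the new coordinate vectors differ by at most $4(d+1)\rho_0(x,y)$ in $\ell^1$.

From now on "within" refers to $\rho$, and we write $u$ for $\bar u$ inside distances. Admissibility gives $t_{i+1}\ge2C^3t_i$ and the following rule, for $0\le i<M$.

> **(R)** If one of $\rho$, $d_X$, $D$ is at most $Ct_i$ on a pair of points, then each of them that is defined on the pair is less than $t_{i+1}/C$.

Indeed, if $D$ or $d_X$ is at most $Ct_i$, then both are at most $2Ct_i$, and $\rho\le(2d+2)t_{i+1}/C^2$. If $\rho\le Ct_i$, then $d_X$ and $D$ are at most $2t_{i+1}/C^2$.

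### 2.2 Small stars

For $p\in X$ and $0<r\le1/(d+1)$, define
$$N(p,r)=\{y\in X:\ y_\nu>p_\nu-r\text{ for all vertices }\nu\}.$$
Its *type* is the nonempty face $\{\nu:p_\nu\ge r\}$ of $\sigma(p)$.

**Lemma 2.1.** Let $N=N(p,r)$ have type $\sigma$.

1. $N$ contains the open $r$-ball about $p$, and lies within $(d+1)r$ of $p$.
2. $N\subset\operatorname{st}\sigma$, and $N$ meets the open simplex $\sigma$. Consequently, any small star contained in $N$ has type containing $\sigma$.
3. If a subcomplex $Y$ contains $\sigma$, then $H_*(Y,Y\setminus\operatorname{st}\sigma)\to H_*(Y,Y\setminus N)$ is an isomorphism.

*Proof.* The vector $p^-=(p-r)_+$ has mass $1-c$ with $0<c\le(d+1)r$. A point $y$ lies in $N$ exactly when $y_\nu>p^-_\nu$ for all $\nu\in\sigma$. Thus $N\subset\operatorname{st}\sigma$, and all points of $N$ dominate $p^-$. Together with $|y_\nu-p_\nu|\le\rho(y,p)$, this gives 1.

The point $x=p^-+(c/|\sigma|)\mathbf 1_\sigma$ lies in $N$ and has support $\sigma$. This gives 2.

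The closed star of $\sigma$ in $Y$ is a cone with apex $x$. By convexity, $N$ meets each ray of this cone in an initial segment. Pushing outward along the rays is a deformation retraction of $Y\setminus N$ onto $Y\setminus\operatorname{st}\sigma$. This gives 3. ∎

### 2.3 Maps to and from Rips complexes

For $A\subset U$, let $R_i(A)$ be the flag complex whose edges are the pairs with $D\le t_i$. The *vertices* of a point $z=\sum z_u u$ are the elements of its support.

Call $W\subset U$ an *$a$-approximation* of a subcomplex $Y$ if every point of either is within $t_a$ of a point of the other. Both may be empty.

**Lemma 2.2.** Let $W$ be an $a$-approximation of $Y$. There are continuous maps $f:Y\to R_{a+1}(W)$ and $g_i:R_i(W)\to Y$, for $a<i<M$, with these properties.

1. The vertices of $f(y)$ are within $2t_a$ of $y$.
2. Suppose $u\in U$ satisfies $D(u,v)\le t_i$ for every vertex $v$ of $z$. (Any vertex of $z$ does.) Then $\sigma(g_iz)\subset\sigma(\bar u)$ and $\rho(g_iz,u)\le t_{i+1}/2$.
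3. $\sigma(g_if(y))\subset\sigma(y)$.

*Proof.* Let $f(y)$ have weights proportional to $(2t_a-\rho(y,w))_+$ for $w\in W$. By (R), it lies in $R_{a+1}(W)$.

Put $s=2t_{i+1}/C<1/(d+2)$. For a probability vector $x$, let $\pi(x)$ be $(x-s)_+$ normalized to mass one. Suppose $\rho(x,y)\le s$ for some $y\in X$. Then $x$ has mass at most $s$ outside $\sigma(y)$. So $(x-s)_+$ is supported in $\sigma(y)$ and has mass at least $1-(d+2)s>0$. Hence
$$\sigma(\pi x)\subset\sigma(y),\qquad\rho(\pi x,x)\le(d+2)s.\tag{1}$$

Define $g_i(z)=\pi(\bar z)$, where $\bar z=\sum z_u\bar u$. For $u$ as in 2, rule (R) and convexity give $\rho(\bar z,u)\le s/2$. Taking $u$ to be a vertex of $z$ shows that $\bar z$ is within $s$ of $Y$. By (1), $g_i(z)$ is defined and lies in $Y$.

Applying (1) with $y=\bar u$ gives 2. Finally, $\overline{f(y)}$ is within $2t_a\le s$ of $y$, which gives 3. ∎

For sets $E,E'$, one contained in $Y$ and the other in $W$, write $E\Subset E'$ if $E'$ contains every point of its ambient set that is within $t_{a+4}$ of a point of $E$.

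**Lemma 2.3.** Let $W$ be an $a$-approximation of $Y$, with $a+4\le M$. Suppose $E_1,\dots,E_4\subset Y$ and $A,B\subset W$ satisfy
$$E_1\Subset A\Subset E_2\subset E_3\Subset B\Subset E_4.$$
Then $E_1\subset E_2$, $A\subset B$ and $E_3\subset E_4$. If $H_*(Y,E_1)\to H_*(Y,E_2)$ and $H_*(Y,E_3)\to H_*(Y,E_4)$ are isomorphisms, then
$$H_*(R_{a+1}W,R_{a+1}A)\to H_*(R_{a+3}W,R_{a+3}B)$$
has the same rank in each degree as $H_*(Y,E_2)\to H_*(Y,E_3)$.

*Proof.* The inclusions follow because $W$ approximates $Y$. Lemma 2.2 gives maps of pairs
$$(Y,E_1)\xrightarrow{f}(R_{a+1}W,R_{a+1}A)\xrightarrow{g_{a+1}}(Y,E_2)\subset(Y,E_3)\xrightarrow{f}(R_{a+3}W,R_{a+3}B)\xrightarrow{g_{a+3}}(Y,E_4).$$

For $i=a+1$ or $a+3$, the segment from $y$ to $g_if(y)$ lies in $Y$. It stays within $t_{a+4}$ of any vertex of $f(y)$. So both composites $g_if$ are homotopic to the inclusions as maps of pairs. Therefore $g_{a+1}$ is surjective on homology, and the second $f$ is injective on homology.

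The vertices of $z$ and of $fg_{a+1}(z)$ are all within $t_{a+2}$ of $g_{a+1}(z)$. By (R), they span a simplex of $R_{a+3}W$. This simplex lies in $R_{a+3}B$ when $z\in R_{a+1}A$. So the composite between the two Rips pairs is linearly homotopic to the inclusion, and the ranks agree. ∎

## 3. Finding the skeleta

### 3.1 The algorithm

Put $W_d=U$ and $a_k=1+16(d-k)$. For $k=d,\dots,1$, construct $W_{k-1}$ as follows, writing $a=a_k$.

For $j\ge k$, let $O_j(u,i)=\{w\in W_j:D(u,w)>t_{a+i}\}$. Let $\beta_j(u,i;v,i')$ be the list of ranks, in degrees $0,\dots,d$, of the map induced by inclusion
$$H_*\big(R_{a+1}W_j,\ R_{a+1}O_j(u,i)\big)\to H_*\big(R_{a+3}W_j,\ R_{a+3}O_j(v,i')\big).$$

A point $u\in W_k$ **passes** if both of the following hold.

* The list $\beta_k(u,13;u,11)$ is $1$ in degree $k$ and $0$ elsewhere.
* For every $j\ge k$ and every $v\in W_k$ with $D(u,v)\le t_{a+9}$,
$$\beta_j(u,13;u,11)=\beta_j(v,7;v,5)=\beta_j(u,13;v,5).\tag{2}$$

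Otherwise $u$ **fails**. It also fails if a required inclusion does not hold, which cannot happen for an admissible ladder. Set
$$W_{k-1}=\{w\in W_k:\ D(w,u)\le t_{a+15}\text{ for some failing }u\}.$$

Only simplices of dimension at most $d+1$ are needed. So Gaussian elimination performs all the tests in $n^{O(d)}$ operations.

### 3.2 Correctness

**Proposition 3.1.** For $0\le k\le d$, the set $W_k$ is an $a_k$-approximation of $X_k$. It contains every $u$ with $\bar u\in X_k$.

*Proof.* The case $k=d$ follows from (R). Assume the claim for all $j\ge k$, where $k\ge1$, and put $a=a_k$. Each such $W_j$ is then an $a$-approximation of $X_j$. Write $N_i(p)=N(p,t_{a+i})$.

**Step 1: what the test computes.** Let $u\in W_k$, and let $p\in X_k$ be within $t_a$ of $u$. For $5\le i\le13$ and $j\ge k$, we claim that
$$X_j\setminus N_{i+1}(p)\ \Subset\ O_j(u,i)\ \Subset\ X_j\setminus N_{i-1}(p).\tag{3}$$
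Let $y\in X_j$ and $w\in W_j$ be within $t_{a+4}$ of each other. If $D(u,w)\le t_{a+i}$, then
$$\rho(y,p)\le t_{a+4}+t_{a+i+1}/C+t_a<t_{a+i+1},$$
so $y\in N_{i+1}(p)$. If $y\in N_{i-1}(p)$, then $\rho(u,w)\le(d+3)t_{a+i-1}$, so $D(u,w)<t_{a+i}$. These two implications prove (3).

Now let $v\in W_k$ satisfy $D(u,v)\le t_{a+9}$, and let $q\in X_k$ be within $t_a$ of $v$. Then $\rho(p,q)\le t_{a+10}/C+2t_a$. By Lemma 2.1,
$$N_{14}(p)\supset N_{12}(p)\supset N_{10}(p)\supset N_8(q)\supset N_6(q)\supset N_4(q).\tag{4}$$
The types of these six sets form an increasing chain of simplices of $X_k$. The maps between the groups $H_*(X_j,X_j\setminus N)$ are the restriction maps of $\mathcal H_j$ along this chain.

Let $\sigma$ be the type of $N_{14}(p)$ and $\tau$ the type of $N_8(q)$. Consider the condition:

> $(*)$ For each $j\ge k$, the maps among the first three sets in (4) are isomorphisms, and so are the maps among the last three.

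Under $(*)$, Lemma 2.3 and (3) show that the three lists in (2) are, respectively,
$$\dim\mathcal H_j(\sigma),\qquad\dim\mathcal H_j(\tau),\qquad\operatorname{rank}\big(\mathcal H_j(\sigma)\to\mathcal H_j(\tau)\big).\tag{5}$$

**Step 2: failing points are near $X_{k-1}$.** Suppose $\sigma$ is regular. Then all the maps along (4) are isomorphisms, for every choice of $v$. By (5), $u$ passes.

So if $u$ fails, $\sigma$ is a simplex of $X_{k-1}$. Since $N_{14}(p)$ meets $\sigma$, the point $u$ is within $(d+2)t_{a+14}$ of $X_{k-1}$.

**Step 3: every $x\in X_{k-1}$ is near a failing point.** The simplex $\sigma=\sigma(x)$ is not regular. If (ii) fails, choose a coface $\tau$ in $X_k$ for which it fails. Otherwise (i) fails, and we take $\tau=\sigma$. With $r=t_{a+14}$ and $s=t_{a+8}$, put
$$p=(1-|\sigma|r)x+r\mathbf 1_\sigma,\qquad q=(1-|\tau|s)p+s\mathbf 1_\tau.$$
Choose $u,v\in W_k$ within $t_a$ of $p,q$ respectively. Then $\rho(u,v)\le(d+3)t_{a+8}$, so $D(u,v)\le t_{a+9}$.

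The first three sets in (4) all have type $\sigma$, and the last three all have type $\tau$. Hence $(*)$ holds. A linear map between finite-dimensional spaces is an isomorphism exactly when its rank equals both dimensions. So (5) shows that $u$ fails. Moreover $\rho(u,x)\le(d+2)t_{a+14}$.

**Conclusion.** By Step 2 and (R), each point of $W_{k-1}$ is within
$$t_{a+16}/C+(d+2)t_{a+14}\le t_{a+16}$$
of $X_{k-1}$. Step 3 gives the other half of the approximation. If $\bar w\in X_{k-1}$, then $w\in W_k$ by induction. Step 3 with $x=\bar w$ and rule (R) then give $w\in W_{k-1}$. ∎

## 4. The stratified Rips complex

### 4.1 The output

Put $a=a_0$ and $b_k=a+4+8(d-k)$, so that $b_0+4=M$. Every $W_k$ is an $a$-approximation of $X_k$. Give $u\in U$ the level $\min\{k:u\in W_k\}$.

For $e\in\{1,3\}$, define the flag complex $\mathcal R_e$ as follows.

* A point $u$ of level $l$ is a vertex if $D(u,w)>t_{b_j-e}$ for all $j<l$ and all $w\in W_j$.
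* Vertices $u,v$ of levels $k\le l$ span an edge if $D(u,v)\le t_{b_k+e}$.

Then $\mathcal R_1\subset\mathcal R_3$. Both complexes are stored as graphs.

Two level-$k$ vertices of $\mathcal R_1$ belong to the same **cluster** if a path in $\mathcal R_3$ through level-$k$ vertices joins them. This cluster has dimension $k$.

### 4.2 A join model of $X$

We compare these complexes with $X$ through an intermediate space that keeps the levels separate.

Let $\phi_k(x)$ be the mass of $x$ on the vertices of $K$ of level $k$. When $\phi_k(x)>0$, let $x^{(k)}$ be that part of $x$, normalized to mass one. Put $\delta_k=\sum_{j>k}\phi_j$, so $\delta_{-1}=1$.

By fullness, $X_k=\{\delta_k=0\}$, and $\delta_k(x)=\rho(x,X_k)$ when $X_k\ne\emptyset$. In a closed simplex, the points of a given level form a convex set.

Fix numbers $1=\theta_{-1}\ge\theta_0\ge\dots\ge\theta_d>0$ and $r_k\ge\theta_k$. Write a point of the join $X_0*\dots*X_d$ as $\xi=\sum\lambda_k[y_k]$, and call $k$ *active* if $\lambda_k>0$. Let $\mathcal J$ consist of those $\xi$ whose active $y_k$ lie in a common closed simplex and satisfy
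$$\delta_j(y_l)\ge\theta_j\quad(j<l,\ l\text{ active}),\qquad\rho(y_k,y_l)\le r_k\quad(k<l,\text{ both active}).\tag{6}$$
These constraints are convex in the $y_k$. The level of $\xi$ is its largest active index.

**Lemma 4.1.** The map $\operatorname{ev}:\mathcal J\to X$, $\xi\mapsto\sum\lambda_ky_k$, is a stratified homotopy equivalence.

*Proof.* If $\xi$ has level $l$, then $\delta_l(\operatorname{ev}\xi)=0$ and $\delta_{l-1}(\operatorname{ev}\xi)\ge\lambda_l\theta_{l-1}>0$. So $\operatorname{ev}$ is stratified.

**Construction of an inverse.** Wherever $\delta_j(x)>0$, put
$$c_j=\max_{-1\le i\le j}\frac{\theta_i}{\delta_i},\qquad\delta_j^*=c_j\delta_j .$$
Then $\delta^*_{-1}=1$, and $\delta_j^*=\max(c_{j-1}\delta_j,\theta_j)$ for $j\ge0$. Hence $\theta_j\le\delta_j^*\le\delta_{j-1}^*$, and $\delta_j^*=\delta^*_{j-1}$ whenever $\phi_j=0$.

On the set $\{\phi_l>0\}$, define
$$p_l(x)=\sum_{0\le j<l}(\delta_{j-1}^*-\delta_j^*)\,x^{(j)}+\delta_{l-1}^*\,x^{(l)}.$$
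This is continuous, because the coefficient of $x^{(j)}$ vanishes wherever $x^{(j)}$ is undefined. The point $p_l(x)$ lies in $X_l$ and in the closed simplex $\sigma(x)$. It satisfies
$$\delta_j(p_l(x))=\delta_j^*\ge\theta_j\quad(j<l),\qquad\rho(p_k(x),p_l(x))=\delta_k^*\quad(k<l,\text{ both defined}).$$

Call $k$ *good* for $x$ if $\phi_k(x)>0$ and $c_{k-1}(x)\delta_k(x)\le r_k$. Since $\theta_k\le r_k$, every formal convex combination of the $[p_k(x)]$ over good indices lies in $\mathcal J$.

Let $\zeta(x)$ be the combination with weights proportional to
$$\phi_k\,(r_k-c_{k-1}\delta_k)_+,$$
interpreted as zero where $\phi_k=0$. These weights are continuous. The weight is positive when $k$ is the level of $x$, and zero for larger $k$. So $\zeta:X\to\mathcal J$ is a stratified map.

**The two homotopies.** The point $\operatorname{ev}\zeta(x)$ lies in the closed simplex $\sigma(x)$ and has the same level as $x$. So the linear homotopy from $\operatorname{ev}\zeta$ to the identity is stratified.

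Conversely, let $\xi=\sum\lambda_k[y_k]$ and $x=\operatorname{ev}\xi$. We claim that each active $k$ is good for $x$. First, $\phi_k(x)\ge\lambda_k\theta_{k-1}>0$. Next, put $\lambda_{>k}=\sum_{l>k}\lambda_l$. From (6),
$$\delta_k(x)\le\lambda_{>k}r_k,\qquad\delta_i(x)\ge\lambda_{>k}\theta_i\quad(-1\le i<k).$$
These inequalities give $c_{k-1}\delta_k\le r_k$, which proves the claim.

Now move each active $y_k$ linearly to $p_k(x)$, keeping the weights fixed. All these points lie in the closed simplex $\sigma(x)$, so convexity keeps the path in $\mathcal J$. Then move the weights linearly to those of $\zeta(x)$. Only good indices are active along the way, and the level never changes. This is a stratified homotopy from the identity to $\zeta\operatorname{ev}$. ∎

We record one estimate. The definition gives $\delta_j\le\delta_j^*\le\max(\delta_j,\theta_0)$. Comparing coefficients, if $x$ has level $k$ then
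$$\rho(x,p_k(x))\le(d+1)\theta_0.\tag{7}$$

### 4.3 Proof of Theorem 1(c)

For $e\in\{0,2,4\}$, let $\mathcal J_e$ be the join model with $\theta_k=t_{b_k-e}$ and $r_k=t_{b_k+e}$. Let $\zeta_e:X\to\mathcal J_e$ be the inverse from Lemma 4.1. We construct stratified maps
$$\mathcal J_0\xrightarrow{F}\mathcal R_1\xrightarrow{G}\mathcal J_2\xrightarrow{F}\mathcal R_3\xrightarrow{G}\mathcal J_4$$
such that each composite of two consecutive maps is stratified homotopic to the inclusion.

Write $f^k$ and $g^k_i$ for the maps of Lemma 2.2 for $W_k$ and $X_k$.

**The map $F$.** On $\mathcal J_e$, for $e\in\{0,2\}$, put
$$F\Big(\sum\lambda_k[y_k]\Big)=\sum\lambda_kf^k(y_k).$$
Let $u$ be a vertex of $f^l(y_l)$, with $l$ active. If $D(u,w)\le t_{b_j-e-1}$ for some $j<l$ and $w\in W_j$, then
$$\delta_j(y_l)\le3t_a+t_{b_j-e}/C<t_{b_j-e},$$
contradicting (6). Taking $w=u$ shows in particular that $u\notin W_j$. So $u$ has level exactly $l$ and is a vertex of $\mathcal R_{e+1}$.

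For active $k\le l$, vertices of $f^k(y_k)$ and $f^l(y_l)$ are within $t_{b_k+e}+4t_a$ of each other. By (R), they are adjacent in $\mathcal R_{e+1}$. So $F$ is well defined and stratified.

**The map $G$.** Let $z\in\mathcal R_e$, for $e\in\{1,3\}$. Write $z=\sum\lambda_kz_k$, where $z_k$ is the normalized part of level $k$. Put
$$G(z)=\sum\lambda_k[y_k],\qquad y_k=g^k_{b_k+e}(z_k).$$
By Lemma 2.2(2), every vertex $u$ of $z$ of level at least $k$ satisfies
$$\sigma(y_k)\subset\sigma(\bar u),\qquad\rho(y_k,u)\le t_{b_k+e+1}/2.$$
Take $u$ of top level. This shows that the $y_k$ lie in a common simplex, and that $\rho(y_k,y_l)\le t_{b_k+e+1}$ for $k<l$.

Suppose that $\delta_j(y_l)<t_{b_j-e-1}$ for some $j<l$. Then $X_j\ne\emptyset$. Let $u$ be a vertex of $z_l$. Since $b_l+e+1\le b_j-e-1$, some $w\in W_j$ is within $3t_{b_j-e-1}$ of $u$. By (R), $D(u,w)<t_{b_j-e}$, which contradicts $u\in\mathcal R_e$. Hence $G(z)\in\mathcal J_{e+1}$.

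**The homotopies.** Both $F$ and $G$ preserve the weights $\lambda_k$.

By Lemma 2.2(3), $GF$ replaces each $y_k$ by a point of the closed simplex $\sigma(y_k)$. Linear interpolation of the $y_k$ stays in $\mathcal J_{e+2}$ by convexity. This joins $GF$ to the inclusion.

Now let $z\in\mathcal R_1$. The level-$k$ vertices of both $z$ and $FG(z)$ are within $t_{b_k+2}$ of $y_k$. So any two of these vertices, of levels $k\le l$, are within $3t_{b_k+2}$ of each other. By (R), they all span a simplex of $\mathcal R_3$. The linear homotopy joins $FG$ to the inclusion and preserves the weights $\lambda_k$.

**The factorization.** Put $P=\operatorname{ev}G:\mathcal R_1\to X$ and $Q=F\zeta_2:X\to\mathcal R_3$. By Lemma 4.1, $QP$ is stratified homotopic to $FG$, hence to the inclusion. Up to stratified homotopy, $F\zeta_0$ is a right inverse of $P$, and $\operatorname{ev}G:\mathcal R_3\to X$ is a left inverse of $Q$. ∎

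### 4.4 Proof of Theorem 1(a) and (b)

**The bijection.** In $\mathcal R_e$, the points of level $k$ deformation retract, by $z\mapsto z_k$, onto the subcomplex spanned by the level-$k$ vertices. Apply (c) to path components of the level-$k$ parts. It shows that vertices $u,v$ of $\mathcal R_1$ are in the same cluster exactly when $P(u)$ and $P(v)$ are in the same stratum. Put $\hat S=\{u:P(u)\in S\}$.

Write $I=F\zeta_0$. Since $PI$ is stratified homotopic to the identity,
$$x\in S\ \Longrightarrow\ \text{every top-level vertex of }I(x)\text{ lies in }\hat S.\tag{8}$$
So each $\hat S$ is nonempty, and $S\mapsto\hat S$ is a dimension-preserving bijection.

**Hausdorff distance.** A vertex $u\in\hat S$ is within $t_{b_0+2}$ of $P(u)\in S$. Conversely, by (7) and (8), each $x\in S$ is within $(d+1)t_{b_0}+2t_a$ of a point of $\hat S$. Rule (R) turns both estimates into $d_X<t_M$.

**Incidence.** The map $P$ sends an edge from $\hat S$ to $\hat T$ to a path that starts in $S$ and lies in $T$ at all later times. So $S$ meets $\overline T$.

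Conversely, suppose $x\in S\cap\overline T$. Choose $y\in T$ so close to $x$ that every vertex of $I(x)$ is a vertex of $I(y)$. By (8), the simplex supporting $I(y)$ has a vertex in $\hat S$ and a vertex in $\hat T$.

**Classification.** Let $u$ be as in (b). Proposition 3.1 gives $u\in W_k$. Suppose $D(u,w)\le t_{b_j-1}$ for some $w\in W_j$ with $j<k$. Then $u$ is within $t_{b_j}$ of $X_{k-1}$, so $d_X(\bar u,X_{k-1})<t_M$, a contradiction.

Thus $u$ is a level-$k$ vertex of $\mathcal R_1$. The point $P(u)$ has level $k$ and lies in the closed simplex $\sigma(\bar u)$. The segment from $P(u)$ to $\bar u$ stays at level $k$, so $P(u)\in S$. ∎

### 4.5 Proof of Corollary 2

Take a correspondence between $X$ and $X'$ of distortion less than $\varepsilon$. Choose a finite subset $U$ of it whose two projections are $\varepsilon$-dense, and let $D$ be the distance between first coordinates. This is an $\varepsilon$-sample of both spaces.

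In the stratified homotopy category, the same inclusion therefore factors as $QP=Q'P'$. Let $I,I'$ be right inverses of $P,P'$, and let $J,J'$ be left inverses of $Q,Q'$. Then
$$PI'=JQPI'=JQ'P'I'=JQ',$$
and hence
$$(PI')(P'I)=JQ'P'I=JQPI=1.$$
By symmetry, $(P'I)(PI')=1$. ∎

## 5. Proof of Theorem 3

**Part 1.** Put $\Gamma=2C^3L$. For $t\le1$ we have $C^2\omega(2Ct)\le\Gamma t^\alpha$. Take $t_0=\varepsilon$ and $t_{i+1}=\Gamma t_i^\alpha$. Then $t_i\le\Gamma^i\varepsilon^{\alpha^i}\le\eta\le1$, so the ladder is admissible.

**Part 2.** We use Lepski's selection principle [Le]. Let $m_*=\lfloor(\log n)^{1/(2M+2)}\rfloor$. For each integer $2\le m\le m_*$, run the algorithm with $t_i=n^{-1/m^{i+1}}$. The last scale $\eta_m$ of this ladder increases with $m$ and is at most $e^{-\sqrt{\log n}}$.

Put $m_0=\lceil\max(2/\alpha,1/\kappa)\rceil$. For large $n$, every run with $m_0\le m\le m_*$ is admissible, because $t_0\ge n^{-\kappa}$ and
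$$\Gamma t_i^\alpha\le\Gamma t_{i+1}^2\le t_{i+1}.$$

For runs $m<m'$, match two clusters if they have the same dimension and their Hausdorff distance, computed with $D$, is at most $3\eta_{m'}$. Say the runs *agree* if this matching is a bijection that preserves incidence. Return the clusters and incidences of the least $m$ that agrees with all larger runs. Return the complexes of run $m_*$.

Distinct strata of equal dimension have distinct closures, so their Hausdorff distance is positive. Theorem 1(a) therefore shows that, for large $n$, run $m_0$ agrees with all larger runs. So the selected run either is run $m_0$ or agrees with it. Its error is at most $5\eta_{m_0}$, and any $\gamma<m_0^{-M-1}$ works.

**Part 3, upper bound.** This is the covering argument of [NSW]. A maximal $r$-separated set has at most $c^{-1}(r/2)^{-b}$ points. The sample misses the $r$-ball about any one of them with probability at most $e^{-ncr^b}$. Take $cr^b=3\log n/n$. The sample is then $2r$-dense with probability $1-O(n^{-2})$.

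**Part 3, lower bound.** We use the classical construction for boundary estimation [KT]. Define $\delta$ by $(2\delta)^d=\log n/(8n)$. Take a grid $z_1,\dots,z_J$ of spacing $4\delta$ in $[\frac14,\frac34]^{d-1}$. Since $d\ge2$, we have $J\gtrsim(n/\log n)^{1/2}$. Put
$$X^j=\{(x',x_d)\in[0,1]^d:\ x_d\ge(\delta-\|x'-z_j\|_\infty)_+\}.$$

These sets are uniformly bi-Lipschitz to the cube. Their uniform measures are $(c,d)$-standard, with $c$ depending only on $d$. Their $(d-1)$-dimensional strata are their boundaries, which are pairwise at Hausdorff distance at least $\delta$.

For any estimator, the events $E_j$ that it is at distance less than $\delta/2$ from $\partial X^j$ are disjoint. Let $\mathbb P_j$ be the law of $n$ uniform points of $X^j$, and $\mathbb P_0$ the corresponding law for the cube. Then
$$\frac{d\mathbb P_j}{d\mathbb P_0}\le(1-(2\delta)^d)^{-n}\le n^{1/4}.$$
Hence $\min_j\mathbb P_j(E_j)\le n^{1/4}/J\to0$. ∎

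**Volume measures are standard.** Let $X$ be a Hölder polyhedron. Suppose $\mu$ dominates a positive multiple of $k$-dimensional Hausdorff measure on the image of each maximal $k$-simplex, for every $k$. The mixture model of [BWM] on a subanalytic set has this property.

The ball $B(x,r)$ contains the image of a $k$-cube of side $\gtrsim r^{1/\alpha}$ inside a maximal simplex. The images of opposite faces are at distance at least $s\gtrsim r^{1/\alpha^2}$. Choose one face from each opposite pair. The distances to the images of these faces define a Lipschitz map to $\mathbb R^k$, and by the Poincaré–Miranda theorem the image of the cube covers $[0,s]^k$. Therefore $\mu(B(x,r))\gtrsim r^{d/\alpha^2}$.

## 6. Proof of Theorem 4

We use identification by enumeration, in the spirit of [Go, DP].

Enumerate the pairs $(K,m)$, where $K$ is a finite complex and $m$ a positive integer. Call a pair *compatible* with the data if some map $\psi:U\to|K|$ has $m\varepsilon^{1/m}$-dense image and satisfies, for all $u,v$,
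$$D(u,v)\le m\,\rho(\psi u,\psi v)^{1/m}+\varepsilon,\qquad\rho(\psi u,\psi v)\le m\,(D(u,v)+\varepsilon)^{1/m}.$$
This is a first-order statement over the real field. By Tarski's theorem it is decidable, and a witness $\psi$ with algebraic coordinates can be computed. Return the first compatible complex and a witness.

A Hölder triangulation $h$ of $X$ gives a fixed pair that is compatible with every sample, by taking $\psi(u)=h^{-1}(\bar u)$ and $m\ge\max(L,1/\alpha)$. So the search stops, and only finitely many pairs are ever selected for this $X$.

Suppose the conclusion fails along a sequence of samples with $\varepsilon\to0$. Pass to a subsequence on which the selected pair $(K,m)$ is constant and the sets
$$\{(\psi u,\bar u):u\in U\}\subset|K|\times X$$
converge in Hausdorff distance to a compact set $Z$.

Both projections of $Z$ are onto. Any $(y,x),(y',x')\in Z$ satisfy
$$d_X(x,x')\le m\rho(y,y')^{1/m},\qquad\rho(y,y')\le m\,d_X(x,x')^{1/m}.$$
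Hence $Z$ is the graph of a homeomorphism $H:|K|\to X$. Hausdorff convergence and uniform continuity of $H$ give $\max_ud_X(H\psi u,\bar u)\to0$. This is a contradiction. ∎

## 7. What cannot be learned

### 7.1 Proof of Theorem 5

Consider functions $f\in C^\infty[0,1]$ with $f\ge0$, $|f'|\le1$ and $f(0)=0$. Allow at most one further zero, located in $(0,\frac14]$. Put
$$X_f=([0,1]\times\{0\})\cup\operatorname{graph}f.$$
Cut $X_f$ at the endpoints and intersection points of the two arcs. This is a Whitney stratification, because each open arc extends smoothly to its endpoints.

Let $\mu_f$ be the law of $(T,Bf(T))$, where $T$ is uniform on $[0,1]$ and $B$ is an independent fair bit. This measure is $(\frac14,1)$-standard.

If $f$ has no further zero, then $X_f$ is an arc. It has three canonical strata, first Betti number $0$, and $0$-skeleton on the line $x=1$. If $f$ has a further zero, then $X_f$ has six strata, first Betti number $1$, and a point of the $0$-skeleton with $x\le\frac14$.

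So any of the three consistent estimators would give a consistent test of "loop" against "arc". Suppose such a test exists.

Fix a smooth function $0\le\chi\le1$, supported in $[-\frac14,\frac14]$ and equal to $1$ only at $0$. We shall choose:

* points $x_i>0$, with $x_1=\frac14$ and $x_{i+1}\le x_i/4$;
* smooth functions $\psi_i\ge0$, supported in intervals $J_i\subset[\frac34x_i,\frac54x_i]$, with $\psi_i(x_i)>0$ and $\|\psi_i\|_{C^i}\le2^{-i-1}$.

For $1\le i\le\infty$, put
$$f_i(x)=c\,e^{-1/x}\Big(1-\sum_{j\le i}\chi(x/x_j-1)\Big)+\sum_{j<i}\psi_j(x).$$

The bumps in the first sum have disjoint supports. The $l$-th derivative of that sum is $O(x^{-l})$, uniformly in all the choices. The second sum converges in every $C^l$. So every $f_i$ is smooth, and $|f_i'|\le1$ for a small fixed $c>0$.

For finite $i$, the zeros of $f_i$ are $0$ and $x_i$. The only zero of $f_\infty$ is $0$.

Make the choices inductively. Once $f_i$ is defined, consistency gives $n_i\ge i$ such that, on $n_i$ points from $\mu_{f_i}$, the test says "loop" with probability at least $0.9$. Then choose $J_i$, $\psi_i$ and $x_{i+1}$ so that
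$$n_i(|J_i|+2x_{i+1})\le0.1 .$$

The functions $f_i$ and $f_\infty$ agree outside $J_i\cup[0,2x_{i+1}]$. Using the same variables $T$ and $B$, their samples of size $n_i$ coincide with probability at least $0.9$.

So on the arc $X_{f_\infty}$, the test says "loop" with probability at least $0.8$ at every sample size $n_i$. This contradicts consistency. ∎

### 7.2 Why the target is homological

Theorem 1 has no analogue, with a computable sampling threshold, that locates the points where $X$ fails to be a topological manifold.

By Novikov's theorem [VKF], there is a computable sequence of triangulated closed $5$-manifolds, each either $S^5$ or not simply connected, such that no algorithm decides which case holds. In the first case the suspension is a manifold. In the second it has exactly two non-manifold points.

With the metric $\rho$, all these suspensions are Lipschitz polyhedra with $L=1$, and $\varepsilon$-samples of them can be computed. Such an analogue of Theorem 1 would therefore decide Novikov's problem.
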